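\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{|{\vdash}\,#1|}
\newcommand{\One}{\mathbf{1}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\Rule}[3]{\dfrac{#1}{#2}\,{\scriptstyle\mathrm{#3}}}

\title{Cancellation Completes Quantitative Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

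\begin{document}
\maketitle

\begin{abstract}
Quantitative Linear Logic ($p$QLL), due to Capucci, Atkey, Grellois, Daggitt and Komendantskaya, gives every sequent a real-valued provability. This number is known to match the intended semantics in the reals for \emph{grounded} theories, which prescribe the value of every atom. The resulting adequacy theorem for loss functions concerns one input at a time.

We remove groundedness by adding one rule, cancellation. The extended calculus is complete for the positive reals, both with no axioms and over every theory that bounds its atoms. For an arbitrary theory we compute provability exactly and show that no sound quantitative calculus proves more. We then add hard quantifiers, $p$-means and expectation, and prove first-order completeness for bounded theories. As a consequence, the worst-case loss of a network over an input region, and its expectation over the data, are exactly minus the logarithm of a provability.
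\end{abstract}

\section{Introduction}

Property-driven training turns a logical specification into a loss and minimises it. Capucci et al.~\cite{CAGDK} give such losses a proof theory. In their calculi $p$QLL, each proof has a \emph{validity} in $[0,\infty]$, and the \emph{provability} of a sequent is the supremum of the validities of its proofs. For $p<\infty$ the additive connectives denote smooth operations, which become log-sum-exp after taking logarithms.

The link between proofs and losses is their Grounded Completeness theorem~\cite[\S5.2]{CAGDK}. If a theory fixes a value $v(a)$ for every atom $a$, then the provability of a formula, with one extra mix rule, equals its value under $v$. Taking the outputs of a network at a given input as the atoms yields their adequacy theorem~\cite[\S6.3]{CAGDK}.

\subsection{The problems}

The first problem is \textbf{completeness}. Once the atoms are allowed to vary, $p$QLL no longer matches the reals, as its authors point out. The gap appears already for commutativity. The sequent $a\lor^p b\vdash b\lor^p a$ has value at least $1$ under every valuation, but its provability is $2^{-1/p}$.

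The second problem is the \textbf{scope of adequacy}. The logical term of a training objective is an expectation, over the data, of a supremum over a region of inputs. A grounded theory describes a single point of that region. Both quantifiers are left outside the logic in~\cite{CAGDK}, where a first-order calculus is proposed as future work.

\subsection{Our contribution: completeness by cancellation}

We add the rule that deletes a formula occurring on both sides of a sequent:
\[
\Rule{\Gamma,C\vdash C,\Delta}{\Gamma\vdash\Delta}{CAN}
\]
Here $C$ is any formula that does not degenerate to $\top$ or $\bot$. We call the resulting calculus CQLL. It may mix several hardness degrees, provided one of them is finite. We prove the following.

\begin{enumerate}
\item With no axioms, provability is the infimum of the value over all valuations in $(0,\infty)$ (Theorem~\ref{th:pure}). The same number can be obtained from cut-free $p$QLL by adding a context to both sides (Corollary~\ref{cor:cat}). A guarded variant is complete for valuations in $[0,\infty]$ (Corollary~\ref{cor:ext}).

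\item Over any theory that \emph{bounds} its atoms, provability is the minimum of the value over all models (Theorem~\ref{th:bounded}). Cancellation is exactly the missing principle: such a theory is complete in $p$QLL itself if and only if it proves cancellation (Corollary~\ref{cor:iff}).

\item One would like completeness for \emph{all} theories. This is impossible for any quantitative calculus with sound rules, even for a theory with one axiom (Example~\ref{ex:nogo}). We prove the best possible substitute. In every theory, provability equals a penalised infimum, and no sound calculus exceeds it (Theorem~\ref{th:all}).

\item A first-order extension with finite proofs is complete for bounded theories over probability spaces (Theorem~\ref{th:fo}). It has hard quantifiers, $p$-means and expectation.

\item Adequacy holds for the worst-case loss over a box of inputs, and for losses built with arbitrarily nested suprema and expectations (Theorem~\ref{th:adequacy}).
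\end{enumerate}

The main step is Theorem~\ref{th:concave}: cancelling the single formula $\One\lor^p B$ forces provability to be \emph{log-concave}. This lets us ground formulae one after another while keeping the provability of a chosen sequent fixed.

\subsection{Related Work}

\textbf{Abelian logic.}
With only hard additives, CQLL is a presentation of the Abelian logic of Meyer and Slaney~\cite{MS} and Casari~\cite{Cas}, where cancellation is a familiar principle. Its proof theory is developed in~\cite{MOG}. We use its completeness for the reals, which goes back to Weinberg~\cite{Wei}. The derivation behind Theorem~\ref{th:concave} is a soft relative of the standard argument that $2x\ge0$ implies $x\ge 0$ in a lattice-ordered group.

\textbf{Logic of quantity.}
Our completeness statements are in the style of Pavelka~\cite{Pav}. Approximate completeness is known for continuous logic~\cite{BP} and for real-valued logic~\cite{BZ}, whose additives are lattice operations. Polynomial Lawvere Logic~\cite{BMPP} has both sum and product, and is complete for finite theories by the Positivstellensatz. Its judgments are two-valued, and its rules include subtraction and the semiring laws.

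\textbf{Preordered semirings.}
The separation theorems of Strassen~\cite{Str} and Fritz~\cite{Fri} are close in spirit to ours. They relate real-valued homomorphisms to asymptotic and catalytic comparison. They start from a preordered semiring, whereas the semiring laws do not hold with validity $1$ in $p$QLL. We borrow the word \emph{catalyst} from quantum information~\cite{JP}. Lemma~\ref{lem:loc} adapts the usual proof of the Hahn--Banach theorem by minimal sublinear functionals.

\textbf{Quantifiers and verification.}
Capucci~\cite{Cap} proposed $p$-means as quantifiers, without a proof system. Integrals as quantifiers have a longer history~\cite{Kei}, including a recent completeness theorem for affine integration logic~\cite{Bag}. Our rule for expectation is modelled on the modal rules of~\cite{DMS,LM}, and our last model construction is Loeb's~\cite{Loe}. Training with QLL is evaluated in~\cite{FKCM}. Dedicated certificates for ReLU networks exist already~\cite{IBZK}; ours are proofs in the logic that defines the loss.

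\section{The positive reals}

We follow the notation of~\cite{CAGDK}. On $[0,\infty]$, let $\otimes$ be multiplication with $0\otimes\infty=0$, and let $\otimes^*$ be multiplication with $0\otimes^*\infty=\infty$. Put $0^{-1}=\infty$ and $\infty^{-1}=0$. For $0<q<\infty$ let
\[
\alpha\oplus^q\beta=(\alpha^q+\beta^q)^{1/q},\qquad
\alpha\oplus^{-q}\beta=(\alpha^{-1}\oplus^q\beta^{-1})^{-1},
\]
and let $\oplus^{\infty}=\max$ and $\oplus^{-\infty}=\min$. All these operations are monotone. We also use three elementary facts.
\begin{itemize}
\item[(R1)] $\otimes$ and $\oplus^{\pm q}$ commute with suprema of increasing sequences.
\item[(R2)] $(\lambda\alpha)\oplus^{\pm q}(\lambda\beta)=\lambda(\alpha\oplus^{\pm q}\beta)$ for $0<\lambda<\infty$.
\item[(R3)] $\max(\alpha,\beta)\le\alpha\oplus^q\beta\le2^{1/q}\max(\alpha,\beta)$.
\end{itemize}

The next lemma is where softness matters.

\begin{lemma}\label{lem:alg}
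Let $p<\infty$. If $(\alpha\oplus^p\beta)\oplus^{-p}(\alpha\oplus^p\gamma)\le\alpha$, then $\beta\otimes\gamma\le\alpha^2$.
\end{lemma}
\begin{proof}
Taking $p$-th powers reduces to $p=1$. We may assume $\alpha<\infty$ and $\beta,\gamma>0$. The left side of the hypothesis is then positive, so $\alpha>0$, and the hypothesis reads
\[
\frac1\alpha\le\frac1{\alpha+\beta}+\frac1{\alpha+\gamma}.
\]
This forces $\beta,\gamma<\infty$. Clearing denominators gives $(\alpha+\beta)(\alpha+\gamma)\le\alpha(2\alpha+\beta+\gamma)$, that is, $\beta\gamma\le\alpha^2$.
\end{proof}

\section{Quantitative calculi with cancellation}

\subsection{Definitions}

Fix a countable set $V$ of atoms and a countable set $Q\subseteq(0,\infty]$ of hardness degrees. \emph{Throughout, $Q$ contains some $p<\infty$.} Formulae are given by
\[
A::=a\mid a^\perp\mid\One\mid\top\mid\bot\mid A\otimes A\mid A\parr A\mid A\lor^qA\mid A\land^qA\qquad(a\in V,\ q\in Q).
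\]
Negation is defined by De Morgan duality, with $\One^\perp=\One$, and $A\multimap B$ means $A^\perp\parr B$. We write $A^{\otimes n}$ for a tensor of $n$ copies of $A$. Sequents are finite multisets, and $\Gamma\vdash\Delta$ abbreviates $\vdash\Gamma^\perp,\Delta$. The calculus \textbf{QLL} has these rules:
\begin{gather*}
\Rule{1}{\vdash A^\perp,A}{AX}\qquad
\Rule{1}{\vdash}{EMP}\qquad
\Rule{1}{\vdash\One}{\One}\qquad
\Rule{0}{\vdash\Gamma}{EFQ}\qquad
\Rule{\infty}{\vdash\Gamma,\top}{\top}\\[1ex]
\Rule{(\vdash\Gamma)\otimes(\vdash\Delta)}{\vdash\Gamma,\Delta}{MIX}\qquad
\Rule{(\vdash\Gamma,A)\otimes(\vdash A^\perp,\Delta)}{\vdash\Gamma,\Delta}{CUT}\\[1ex]
\Rule{(\vdash\Gamma,A)\otimes(\vdash\Delta,B)}{\vdash\Gamma,\Delta,A\otimes B}{\otimes}\qquad
\Rule{\vdash\Gamma,A,B}{\vdash\Gamma,A\parr B}{\parr}\\[1ex]
\Rule{(\vdash\Gamma,A)\oplus^q(\vdash\Gamma,B)}{\vdash\Gamma,A\lor^qB}{\lor}\qquad
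\Rule{(\vdash\Gamma,A)\oplus^{-q}(\vdash\Gamma,B)}{\vdash\Gamma,A\land^qB}{\land}
\end{gather*}
For $Q=\{p\}$ this is the one-sided form of $p$QLL. Proofs are finite trees. The \textbf{validity} of a proof is computed from the numbers at its leaves, using the operations shown between premises. The \textbf{provability} of a sequent is the supremum of the validities of its proofs. By (R1), every rule gives an inequality between provabilities.

A \textbf{valuation} $v:V\to[0,\infty]$ extends to formulae as follows. Negation is inversion, the constants $\One,\top,\bot$ are $1,\infty,0$, and the connectives $\otimes,\parr,\lor^q,\land^q$ are $\otimes,\otimes^*,\oplus^q,\oplus^{-q}$. The value $\sem\Gamma_v$ of a sequent is the $\otimes^*$-product of the values of its members. As in~\cite{CAGDK}, $v$ is \textbf{Cromwellian} if it takes values in $(0,\infty)$.

By induction, the value of a formula or sequent is either $0$ at all Cromwellian valuations, or in $(0,\infty)$ at all of them, or $\infty$ at all of them. We call it \textbf{null}, \textbf{finite} or \textbf{infinite} accordingly. Formulae without $\top$ and $\bot$ are finite. A sequent is finite exactly when all its members are.

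\begin{definition}
A \textbf{theory} $\T$ is a set of axioms $\frac{r}{\vdash\Theta}$, written $(r,\Theta)$, with $0<r<\infty$ and $\Theta$ finite. A \textbf{model} of $\T$ is a Cromwellian valuation $v$ with $\sem\Theta_v\ge r$ for every axiom. We put
\[
\|\Gamma\|_\T=\inf\{\sem\Gamma_v: v\text{ is a model of }\T\}.
\]
\end{definition}

The restriction on axioms loses nothing, since any other axiom holds at all Cromwellian valuations or at none. An atom that~\cite{CAGDK} would ground at $0$ or $\infty$ is written here as $\bot$ or $\top$.

\subsection{The CQLL calculus}

\begin{definition}
\textbf{CQLL} is QLL together with the rule
\[
\Rule{\vdash\Gamma,C^\perp,C}{\vdash\Gamma}{CAN}\qquad(C\text{ finite}).
\]
We call $C$ a \textbf{catalyst}. We write $\pr\Gamma_\T$ for provability in CQLL with the axioms of $\T$, and drop $\T$ when it is empty.
\end{definition}

Call a rule \textbf{sound} if, at every Cromwellian valuation, the value of its upper line is at most that of its lower line. The rules of QLL have this property at every valuation~\cite[\S5.1.1]{CAGDK}. The rule CAN is sound because $\sem{C^\perp,C}_v=1$. Hence
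\[
\pr\Gamma_\T\le\|\Gamma\|_\T .
\]

\section{Proof-theoretic properties}

\subsection{The group of finite formulae}

\begin{lemma}\label{lem:basic}
The following hold in every theory.
\begin{enumerate}
\item If $A$ or $B$ is finite, then $\pr{\Gamma,A\otimes B}_\T\ge\pr{\Gamma,A,B}_\T$.
\item Every infinite sequent has provability $\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Say $B$ is finite. The $\otimes$ rule applied to $\vdash\Gamma,B,A$ and $\vdash B^\perp,B$ gives $\vdash\Gamma,B,B^\perp,A\otimes B$. Now apply CAN.

(2) The sequent has an infinite member $A$. We use induction on $A$, for all contexts at once. The case $\top$ is a rule. For $\parr$ and $\lor^q$, one argument is infinite, and EFQ closes the other premise of $\lor$. For $\land^q$, both arguments are infinite. For $\otimes$, either both are infinite and the $\otimes$ rule applies, or one is infinite and the other finite, and (1) applies.
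\end{proof}

Write $A\sim B$ if $A\vdash B$ and $B\vdash A$ both have provability at least $1$ in the empty theory. The usual multiplicative derivations have validity $1$. They show that the $\sim$-classes $[A]$ of finite formulae form a commutative monoid $G$ under $\otimes$, with unit $1=[\One]$. By Lemma~\ref{lem:basic}(1), $A\otimes A^\perp\sim\One$. So \textbf{$G$ is a countable abelian group}, with
\[
[A^\perp]=[A]^{-1},\qquad [A\otimes B]=[A\parr B]=[A][B].
\]
For a finite sequent $\Gamma$, let $[\Gamma]$ be the product of the classes of its members.

If $A$ is finite and $B$ is null, then $A\lor^qB\sim A\sim B\lor^qA$. Indeed, by Lemma~\ref{lem:basic}(2) the two directions have provability at least $1\oplus^q0$ and $1\oplus^{-q}\infty$. The dual holds for $\land^q$. So a finite compound formula either has two finite arguments, or has the same class and value as its one finite argument. We omit the second case from inductions.

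\begin{definition}
A \textbf{prestate} is a function $f:G\to[0,\infty]$ such that, for all $x,y\in G$, $q\in Q$ and finite $A,B$,
\begin{align}
f(1)&\ge1,\tag{S1}\\
f(xy)&\ge f(x)\otimes f(y),\tag{S2}\\
f(x\,[A\lor^qB])&\ge f(x[A])\oplus^qf(x[B]),\tag{S3}\\
f(x\,[A\lor^qB]^{-1})&\ge f(x[A]^{-1})\oplus^{-q}f(x[B]^{-1}).\tag{S4}
\end{align}
It is a \textbf{state} if $f(1)=1$. Otherwise $f(1)=\infty$, by (S2).
\end{definition}

By CUT, the function $f_\T([A])=\pr A_\T$ is well defined. Since the $\parr$ rule is invertible, $\pr\Gamma_\T=f_\T([\Gamma])$ for every finite sequent. The rules $\One$, MIX, $\lor$ and $\land$ show that $f_\T$ is a prestate.

\subsection{Log-concavity and its consequences}

\begin{theorem}[Log-concavity]\label{th:concave}
Every prestate satisfies $f(xy)\otimes f(xy^{-1})\le f(x)^2$.
\end{theorem}
\begin{proof}
Write $y=[B]$ and put $u=[\One\lor^pB]$. Apply (S4) to $x=(xu)u^{-1}$, and then (S3) twice:
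\[
f(x)\ \ge\ f(xu)\oplus^{-p}f(xy^{-1}u)\ \ge\ \bigl(f(x)\oplus^pf(xy)\bigr)\oplus^{-p}\bigl(f(xy^{-1})\oplus^pf(x)\bigr).
\]
Lemma~\ref{lem:alg} gives the claim.
\end{proof}

In terms of proofs, we cancel $\One\lor^pB$ and decompose both of its copies. The goal then reappears among its own premises. Repeating the derivation approaches the bound of the theorem.

\begin{corollary}[Roots]\label{cor:roots}
Let $f$ be a prestate and $n\ge1$. Then $f(x^n)=f(x)^n$ if $n$ is a power of $2$, or if $f(x)>0$.
\end{corollary}
\begin{proof}
By (S2), $f(x^n)\ge f(x)^n$, which settles the case $f(x)=\infty$. Theorem~\ref{th:concave} with $y=x$ gives $f(x^2)\le f(x)^2$, which settles powers of $2$. If $0<f(x)<\infty$ and $N>n$ is a power of $2$, then $f(x^n)f(x)^{N-n}\le f(x^N)=f(x)^N$.
\end{proof}

\begin{example}
Take $n$ copies of $a\lor^pb$ on the left and $n$ copies of $b\lor^pa$ on the right. Decompose first the left side and then the right. There are $\binom nk$ left branches containing $k$ copies of $a$, and each has validity $\binom nk^{1/p}$. The whole proof has validity $(n+1)^{-1/p}$. By Corollary~\ref{cor:roots}, $a\lor^pb\vdash b\lor^pa$ has provability at least $(n+1)^{-1/(pn)}$ in CQLL for every $n$. Its provability is therefore $1$.
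\end{example}

\begin{proposition}[Cancellation at the root]\label{prop:root}
For every CQLL proof of $\vdash\Gamma$ there are a finite sequent $\Sigma$ and a QLL proof of $\vdash\Gamma,\Sigma^\perp,\Sigma$ with the same validity.
\end{proposition}
\begin{proof}
We use induction on the proof. At the leaves, $\Sigma$ is empty. An instance of CAN adds its catalyst to $\Sigma$. The rules MIX, CUT and $\otimes$ join the two multisets, and $\parr$ keeps its one. Before an additive rule, pad each premise with the catalysts of the other, using MIX and AX. This does not change validity.
\end{proof}

\section{Model theory}

\subsection{Grounding a state}

A state $f$ \textbf{grounds} $x\in G$ if $f(x)\otimes f(x^{-1})=1$. In that case $0<f(x)<\infty$. Every state satisfies $f(x)\otimes f(x^{-1})\le1$, and two facts follow from this and (S2).
\begin{itemize}
\item The grounded elements form a subgroup, on which $f$ is a homomorphism to $(0,\infty)$.
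\item If $f$ grounds $x$, then every state $g\ge f$ grounds $x$, and $g(x)=f(x)$.
\end{itemize}
By (R1), the supremum of an increasing sequence of states is a state.

\begin{lemma}[Localisation]\label{lem:loc}
Let $f$ be a state, and suppose $r=f(c)$ lies in $(0,\infty)$. Then
\[
f^c(x)=\sup_{n\ge0}\ r^{-n}f(xc^n)
\]
is a state with $f^c\ge f$. It grounds $c$, and $f^c(c)=r$.
\end{lemma}
\begin{proof}
The sequence is increasing by (S2), and its first term is $f(x)$. Corollary~\ref{cor:roots} gives $f(c^n)=r^n$. Hence $f^c(1)=1$, $f^c(c)=r$ and $f^c(c^{-1})=r^{-1}$. Property (S2) follows from $f(xyc^{2n})\ge f(xc^n)\otimes f(yc^n)$ and (R1). For (S3) and (S4), apply the inequality for $f$ at $xc^n$, multiply by $r^{-n}$ using (R2), and take suprema using (R1).
\end{proof}

\begin{lemma}[Exactness of the additives]\label{lem:exact}
Let $f$ be a state and $A,B$ finite. Put $u=[A\lor^qB]$, $x=u[A]^{-1}$ and $y=u[B]^{-1}$. Then $f(x),f(y)\ge1$. If each of $x,y$ is grounded or has value $\infty$, then
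\[
f(x)^{-1}\oplus^qf(y)^{-1}=1.
\]
\end{lemma}
\begin{proof}
The first claim is (S3) at $[A]^{-1}$ and at $[B]^{-1}$. Property (S4) at $u$ gives $1\ge f(x)\oplus^{-q}f(y)$, so the displayed sum is at least $1$. Property (S3) at $u^{-1}$ gives $1\ge f(x^{-1})\oplus^qf(y^{-1})$. The hypothesis gives $f(x^{-1})\ge f(x)^{-1}$ and $f(y^{-1})\ge f(y)^{-1}$, so the sum is at most $1$.
\end{proof}

\subsection{Completeness for bounded theories}

A theory is \textbf{bounded} if $\pr a_\T>0$ and $\pr{a^\perp}_\T>0$ for every atom $a$. The bounds may depend on the atom, and the theory may be infinite.

\begin{theorem}[Bounded completeness]\label{th:bounded}
Let $\T$ be bounded and $\Gamma$ finite. Then
\[
\pr\Gamma_\T=\|\Gamma\|_\T .
\]
If $\T$ has a model, the infimum is attained and the equality holds for all sequents.
\end{theorem}
\begin{proof}
Induction on finite formulae, using (S1)--(S4), shows that $f_\T>0$ on $G$. If $f_\T(1)=\infty$, then $f_\T$ is constantly $\infty$ by (S2). By soundness there is then no model, and both sides are $\infty$.

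Otherwise $f_\T$ is a state. Every state $f\ge f_\T$ takes values in $(0,\infty)$, because it is positive and $f(x)\otimes f(x^{-1})\le1$. Enumerate $G$ as $c_0,c_1,\dots$ with $c_0=[\Gamma]$. Put
\[
f_0=f_\T,\qquad f_{i+1}=(f_i)^{c_i},\qquad w=\sup_if_i .
\]
The state $w$ grounds every element, so it is a homomorphism $G\to(0,\infty)$. Also $w([\Gamma])=f_\T([\Gamma])$. Lemma~\ref{lem:exact} and (R2) give
\[
w([A\lor^qB])=w([A])\oplus^qw([B]).
\]
Set $v(a)=w([a])$. By induction, $\sem A_v=w([A])$ for every finite $A$. Each axiom $(r,\Theta)$ has $\sem\Theta_v\ge f_\T([\Theta])\ge r$. Thus $v$ is a model with $\sem\Gamma_v=\pr\Gamma_\T$, and soundness gives the equality.

When there is a model, null sequents are covered by soundness and infinite ones by Lemma~\ref{lem:basic}.
\end{proof}

A theory that grounds its atoms at a Cromwellian valuation is bounded and has exactly one model. In that case the theorem gives the equation of Grounded Completeness, for which~\cite{CAGDK} shows that CAN is not needed. In general we can say exactly when it is needed.

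\begin{corollary}\label{cor:iff}
Let $\T$ be a bounded theory with a model. Provability in QLL over $\T$ equals $\|\cdot\|_\T$ if and only if, for every finite $C$, the sequent $\vdash C\otimes C^\perp$ has provability at least $1$ in QLL over $\T$.
\end{corollary}
\begin{proof}
The condition is necessary because $\|C\otimes C^\perp\|_\T=1$. If it holds, then $\parr$ followed by CUT simulates CAN with arbitrarily small loss. By (R1) the two calculi have the same provability.
\end{proof}

\subsection{Completeness without axioms}

We use two classical facts. First, if a term $\tau$ built from $0,+,-,\max,\min$ is nonnegative for all real arguments, then $\tau\ge0$ holds in every lattice-ordered abelian group (\cite{Wei}; see also \cite[\S2.3]{MOG}). The second is Gordan's theorem. If finitely many vectors in a rational vector space have no vanishing nontrivial nonnegative combination, then some linear functional is positive on all of them.

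\begin{theorem}[Completeness for the positive reals]\label{th:pure}
For every sequent $\Gamma$,
\[
\pr\Gamma=\inf_{v:V\to(0,\infty)}\sem\Gamma_v .
\]
\end{theorem}
\begin{proof}
By soundness and Lemma~\ref{lem:basic}, it suffices to treat a single finite formula $A$. Let $f=f_\emptyset$ and $s=\inf_v\sem A_v$. Soundness shows that $f$ is a state and that $f([A])\le s<\infty$. We may assume $s>0$.

\emph{Step 1: $f([A])>0$.} Define $x\preceq y$ to mean $f(yx^{-1})>0$. By (S1) and (S2), this is a translation-invariant preorder on $G$. The element $[B\lor^pC]$, and likewise $[B\lor^qC]$ for every $q$, is an upper bound of $[B]$ and $[C]$ by (S3), and a least one by (S4). So the associated ordered quotient of $G$ is a lattice-ordered abelian group.

In this quotient, $[A]$ is the value at the atoms of the term $\tau$ obtained from $A$ by reading $\otimes$ and $\parr$ as $+$, negation as $-$, and the additives as $\max$ and $\min$. By (R3), the difference $\log\sem A_v-\tau(\log v)$ is bounded independently of $v$. Since $s>0$, the real function $\tau$ is bounded below. It is positively homogeneous, so it is nonnegative. The first classical fact gives $1\preceq[A]$.

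\emph{Step 2: ground what can be grounded.} Consider the subformulae $B\lor^qC$ of $A$ or $A^\perp$ with $B$ and $C$ finite. Let $X$ be the finite set of all the elements $[B\lor^qC][B]^{-1}$ and $[B\lor^qC][C]^{-1}$. Every state is at least $1$ on $X$, by Lemma~\ref{lem:exact}.

Localise $f$ at $[A]$. Then go through $X$, localising at each element whose current value is finite. The result is a state $g$ that grounds $[A]$ with $g([A])=f([A])$. Each $x\in X$ is either grounded by $g$ or has $g(x)=\infty$.

\emph{Step 3: replace $\infty$ by large numbers.} Let $G_1$ be the subgroup grounded by $g$, and let $x_1,\dots,x_k$ be the elements of $X$ with value $\infty$. Every nonempty product of the $x_i$, with repetitions allowed, has value $\infty$ and so lies outside $G_1$. Gordan's theorem in $(G/G_1)\otimes_{\mathbb Z}\mathbb Q$ gives a homomorphism $\ell_1:G\to(\R,+)$ that vanishes on $G_1$ and is positive on every $x_i$. Since $\R$ is divisible, $\log g$ extends from $G_1$ to a homomorphism $\ell_0:G\to(\R,+)$.

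Put $w_t=\exp(\ell_0+t\ell_1)$. Then $w_t([A])=f([A])$ for all $t$, and $w_t(x)\to g(x)$ as $t\to\infty$ for each $x\in X$. By Lemma~\ref{lem:exact}, each subformula considered in Step 2 satisfies
\[
\frac{w_t([B])\oplus^qw_t([C])}{w_t([B\lor^qC])}\longrightarrow1 .
\]
Let $v_t(a)=w_t([a])$. Induction, using monotonicity and (R2), shows that $\sem B_{v_t}/w_t([B])\to1$ for every finite subformula $B$ of $A$ or $A^\perp$. In particular $\sem A_{v_t}\to f([A])$. Hence $s\le f([A])$.
\end{proof}

The theorem can be read as a statement about the original calculus.

\begin{corollary}\label{cor:cat}
Let $Q=\{p\}$. Then $\inf_{v:V\to(0,\infty)}\sem{\Gamma\vdash\Delta}_v$ is the supremum, over finite sequents $\Sigma$, of the provability of $\Gamma,\Sigma\vdash\Sigma,\Delta$ in cut-free $p$QLL.
\end{corollary}
\begin{proof}
Removing CUT does not change provability in $p$QLL~\cite[\S4.1]{CAGDK}. Combine this with Theorem~\ref{th:pure}, Proposition~\ref{prop:root} and CAN.
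\end{proof}

The rule CAN fails at valuations that take the values $0$ or $\infty$. To include these, let CAN$'$ be CAN restricted to the case where $a$ and $a^\perp$ are both members of $\Gamma$ for every atom $a$ of $C$. Add also the rule
\[
\Rule{(\vdash\Gamma,a^\perp,a)\ \oplus^{-\infty}\ (\vdash\Gamma[\top/a])\ \oplus^{-\infty}\ (\vdash\Gamma[\bot/a])}{\vdash\Gamma}{CASE}
\]

\begin{corollary}[Completeness for the extended reals]\label{cor:ext}
In QLL with CAN$'$ and CASE, the provability of $\vdash\Gamma$ is $\inf_{v:V\to[0,\infty]}\sem\Gamma_v$.
\end{corollary}
\begin{proof}
Both rules respect every valuation. In CAN$'$, either the value of $C$ lies in $(0,\infty)$ or the conclusion has value $\infty$. In CASE, one of the three premises has the same value as the conclusion.

For completeness, apply CASE to each atom of $\Gamma$ in turn. Each leaf has the form $\vdash\Gamma\sigma,\Lambda$. Here $\sigma$ replaces some atoms by $\top$ or $\bot$, and $\Lambda$ lists $a^\perp,a$ for the other atoms. Apply Theorem~\ref{th:pure} and Proposition~\ref{prop:root} to $\Gamma\sigma$, in the language of those other atoms. Then add $\Lambda$ by MIX and AX, and remove the catalysts by CAN$'$. So the leaf has provability at least the infimum of $\sem{\Gamma\sigma}_v$ over Cromwellian $v$. The minimum of these numbers over $\sigma$ is the required infimum.
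\end{proof}

\subsection{Arbitrary theories and optimality}

For a finite subset $S\subseteq\T$ and a Cromwellian $v$, define the \textbf{violation} and the \textbf{penalised value} by
\[
\viol_S(v)=\max\Bigl(\{1\}\cup\bigl\{r/\sem\Theta_v:(r,\Theta)\in S\bigr\}\Bigr),\qquad
\Pen_\T(\Gamma)=\sup_{S,\ k\ge1}\ \inf_{v}\ \sem\Gamma_v\viol_S(v)^k .
\]
The infimum ranges over all Cromwellian valuations, whether or not they are models.

By a \textbf{quantitative calculus} we mean one in the general sense of~\cite[\S3.1]{CAGDK}. Both lines of a rule are expressions built from sequents and numbers with $\otimes$, $\otimes^*$ and $\oplus^{\pm q}$. Derivations are finite, and are formed by composing rules in sequence or side by side under these operations.

\begin{theorem}[Provability in every theory]\label{th:all}
For every theory $\T$ and every sequent $\Gamma$,
\[
\pr\Gamma_\T=\Pen_\T(\Gamma).
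\]
Moreover, in any quantitative calculus with sound rules, the provability of $\vdash\Gamma$ over $\T$ is at most $\Pen_\T(\Gamma)$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Fix a Cromwellian $v$. Suppose a derivation contains at most $k$ occurrences of axioms of $\T$, all from $S$. We claim that the value of its top line is at most $\viol_S(v)^k$ times the value of its bottom line. This holds for sound rules and for axioms, and it is preserved by composition in sequence. It is preserved by composition side by side because
\[
(\lambda\alpha)\star(\lambda'\beta)\le\lambda\lambda'(\alpha\star\beta)\qquad(1\le\lambda,\lambda'<\infty)
\]
for each operation $\star$. So a proof has validity at most $\inf_v\sem\Gamma_v\viol_S(v)^k$.

\emph{Lower bound.} Null and infinite sequents are immediate, so let $\Gamma$ be a finite formula $A$. Fix $S=\{(r_i,\Theta_i):1\le i\le m\}$, where we regard each $\Theta_i$ as a single formula. Fix also $k\ge1$ and $0<\theta<1$, and put $s=\inf_v\sem A_v\viol_S(v)^k$.

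Let $\underline j$ be a $\lor^p$-disjunction of $j$ copies of $\One$. The formulae $\underline j\otimes\underline l^\perp$ have the values $(j/l)^{1/p}$, which are dense in $(0,\infty)$. Choose one of them, $R_i$, with value $\rho_i\in[\theta r_i,r_i]$. Put
\[
D_i=R_i\otimes\Theta_i^\perp,\qquad F_n=\One\lor^pD_1^{\otimes kn}\lor^p\dots\lor^pD_m^{\otimes kn}.
\]
By Theorem~\ref{th:pure}, $\pr{R_i^\perp}=\rho_i^{-1}$, so $f_\T([D_i]^{-1})\ge r_i/\rho_i\ge1$. By (S2) and (S4), it follows that
\[
f_\T([F_n]^{-1})\ge(m+1)^{-1/p}.
\]
On the other hand, $\sem{F_n}_v\ge(\theta\viol_S(v))^{kn}$ at every Cromwellian $v$. So Theorem~\ref{th:pure} gives
\[
f_\T([A]^n[F_n])\ge(s\theta^k)^n .
\]
Multiply these two bounds using (S2), and let $n$ be a power of $2$. Corollary~\ref{cor:roots} yields $f_\T([A])\ge(m+1)^{-1/(pn)}s\theta^k$. Now let $n\to\infty$ and $\theta\to1$.
\end{proof}

Thus every sound rule is admissible in CQLL, over every theory. This includes the rule MIX$^*$ of~\cite{CAGDK}. The theorem also rules out unrestricted completeness.

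\begin{example}[No calculus is complete for all theories]\label{ex:nogo}
Let $\T$ have the single axiom $(2^{1/p},\,a\lor^p\One)$. It says that $v(a)\ge1$, so $\|a\|_\T=1$. The violation never exceeds $2^{1/p}$, so letting $v(a)\to0$ shows that $\Pen_\T(a)=0$. Hence $\vdash a$ has provability $0$ over $\T$ in every quantitative calculus with sound rules. Allowing models with values in $[0,\infty]$ changes nothing in this example.
\end{example}

\begin{remark}[One soft connective is necessary]
Theorem~\ref{th:bounded} fails for $Q=\{\infty\}$. Take the axioms $\vdash a,a$ with weight $4$, $\vdash a$ with weight $1$, and $\vdash a^\perp$ with weight $1/4$. Then $\|a\|_\T=2$. Every validity is $0$, $\infty$ or an integer power of $4$, so soundness gives $\pr a_\T\le1$. Our theorems do cover hard formulae and theories, provided proofs may use one soft connective.
\end{remark}

\section{First-order quantification}

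Fix a countable signature of function and predicate symbols. In this section we omit $\top$ and $\bot$, so all formulae are finite. We add the quantifiers $\exists^q$ and $\forall^q$ for $q\in Q\cup\{\infty\}$, and an \textbf{expectation} quantifier $\E$. Their negations are given by
\[
(\exists^qx\,A)^\perp=\forall^qx\,A^\perp,\qquad(\E x\,A)^\perp=\E x\,A^\perp .
\]
Formulae are identified up to renaming of bound variables.

\begin{definition}
A \textbf{structure} $\mathcal M$ is a probability space $(M,\mu)$ with an interpretation of the signature. Each predicate takes values in a compact subset of $(0,\infty)$. For $q<\infty$ we set
\[
\sem{\exists^\infty x\,A}=\sup_x\sem A,\qquad
\sem{\exists^qx\,A}=\Bigl(\int\sem A^q\,d\mu(x)\Bigr)^{1/q},\qquad
\sem{\E x\,A}=\exp\int\log\sem A\,d\mu(x).
\]
We require each integrand to be measurable in $x$, for every assignment of the other variables.
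\end{definition}

In terms of the loss $-\log\sem A$, the quantifier $\forall^\infty$ is a supremum and $\E$ is the ordinary expectation.

\textbf{First-order CQLL} adds the following rules to CQLL, for each finite $q\in Q$:
\begin{gather*}
\Rule{\vdash\Gamma,A[t/x]}{\vdash\Gamma,\exists^\infty x\,A}{\exists}\qquad
\Rule{\vdash\Gamma,A[y/x]}{\vdash\Gamma,\forall^\infty x\,A}{\forall}\\[1ex]
\Rule{\vdash\Gamma,A_1,\dots,A_n}{\vdash\Gamma,\E x\,A_1,\dots,\E x\,A_n}{EXP}\qquad
\Rule{\vdash\Gamma,A^\perp,B}{\vdash\Gamma,\forall^qx\,A^\perp,\exists^qx\,B}{MON}
\end{gather*}
In the $\forall$ rule, $y$ is not free in the conclusion. In EXP and MON, $x$ is not free in $\Gamma$. The calculus also has the following axioms of validity $1$, where the first stands for two sequents:
\begin{gather}
\exists^qx\,(A\lor^qB)\dashv\vdash(\exists^qx\,A)\lor^q(\exists^qx\,B),\tag{additivity}\\
\exists^qx\,\One\vdash\One,\tag{normalisation}\\
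\E x\,A\vdash\exists^qx\,A.\tag{Jensen}
\end{gather}

The axioms of a theory are now closed sequents with weights in $(0,\infty)$. A model is a structure that satisfies them. The theory is \textbf{bounded} if $\forall^\infty\bar x\,P(\bar x)$ and $\forall^\infty\bar x\,P(\bar x)^\perp$ have positive provability for every predicate symbol $P$.

\begin{theorem}[First-order completeness]\label{th:fo}
For every bounded first-order theory $\T$ and every closed sequent $\Gamma$,
\[
\pr\Gamma_\T=\inf\{\sem\Gamma_{\mathcal M}:\mathcal M\text{ is a model of }\T\}.
\]
The infimum is attained if $\T$ has a model.
\end{theorem}
\begin{proof}
We repeat the localisations of Theorem~\ref{th:bounded}, now also grounding a witness for each hard quantifier. The rule EXP then yields a mean on the term model, and the three axioms force each $\exists^q$ to use that same mean. An ultrapower makes the mean countably additive. The full argument is in Appendix~\ref{app:fo}.
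\end{proof}

\section{CQLL in neuro-symbolic learning and verification}

\subsection{Networks as theories}

As in~\cite{CAGDK}, a real quantity $z$ is represented by the truth value $e^{-z}$. The \textbf{loss} of a formula is $L(A)=-\log\sem A$. Assume $1,\infty\in Q$.

Let $A$ be a quantifier-free formula without $\top$ and $\bot$, let $d\ge1$ be an integer, and let $b\in\R$. A \textbf{definition} of a new atom or predicate $P$ is the pair of axioms
\[
(e^{-b},\ A\multimap P^{\otimes d}),\qquad(e^{b},\ P^{\otimes d}\multimap A).
\]
In the first-order case these are closed by $\forall^\infty$, and the free variables of $A$ are among the arguments of $P$. The pair says exactly that $d\,L(P)=L(A)+b$.

Taking $A$ to be a tensor of literals defines any affine function with rational coefficients and a real bias. With $d=1$ and $b=0$, the formula $\One\land^\infty Z$ defines the ReLU of $Z$, and $\One\land^1Z$ defines its softplus. So every feed-forward network with rational weights and these activations is a finite list of definitions. On a box of inputs, each value it computes lies in a bounded interval, which interval arithmetic can supply. We add two axioms recording that interval.

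Let $K\subseteq\R^m$ be a compact box. We form two theories.
\begin{itemize}
\item The \textbf{region theory} $\T_K$ is propositional. It has one atom for each input coordinate, with axioms confining the input to $K$. It also has the definitions and bounds for the network. It is finite, with at most four axioms per atom.

\item The \textbf{data theory} $\T_{\mathcal D}$ of a Borel probability measure $\mathcal D$ on $K$ is first-order. It has unary predicates $X_1,\dots,X_m$, intended as $X_j(z)=e^{-z_j}$, and constants for a countable dense subset of $K$. Its axioms confine the coordinates to $K$. They ground, at their intended values, the sentences $X_j(c)$ for constants $c$ and the moments
\[
\exists^pz\ X_1(z)^{\otimes k_1}\otimes\dots\otimes X_m(z)^{\otimes k_m}\qquad(k\in\mathbb N^m).
\]
Finally, it has the definitions and bounds for the network. The input of the network may be any affine function, with rational coefficients, of the coordinates of several variables.
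\end{itemize}
Here grounding a sentence $A$ at $r$ means adding the axioms $(r,A)$ and $(r^{-1},A^\perp)$.

\subsection{Adequacy for regions and distributions}

\begin{theorem}[Adequacy]\label{th:adequacy}
\begin{enumerate}
\item Let $\varphi$ be a propositional specification, and let $L_x(\varphi)$ be its loss when the network runs on input $x$. Then
\[
\pr\varphi_{\T_K}=\exp\Bigl(-\max_{x\in K}L_x(\varphi)\Bigr).
\]
\item Let $\varphi$ be a first-order sentence, and let $L(\varphi)$ be its loss in the intended structure on $(K,\mathcal D)$. Then
\[
\pr\varphi_{\T_{\mathcal D}}=e^{-L(\varphi)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The theory is bounded, and its models are exactly the runs of the network on points of $K$. Apply Theorem~\ref{th:bounded}.

(2) The theory is bounded, and the intended structure is a model. Let $(M,\mu)$ be any model, and define $\xi:M\to K$ by $\xi(a)_j=-\log X_j(a)$. This map is measurable, and the constants make its image dense.

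The measures $\xi_*\mu$ and $\mathcal D$ give the same integrals to the functions $e^{-p\langle k,z\rangle}$. These functions span a dense subspace of $C(K)$, by the Stone--Weierstrass theorem. Hence $\xi_*\mu=\mathcal D$.

By induction, first on definitions and then on formulae, each formula denotes a continuous function in the intended structure, and its value in $M$ is that function composed with $\xi$. Density handles the hard quantifiers, and $\xi_*\mu=\mathcal D$ handles the others. So all models give $\varphi$ the same value. Apply Theorem~\ref{th:fo}.
\end{proof}

When $K$ is a point, part (1) is the equation in the adequacy theorem of~\cite{CAGDK}. For a general box, a proof of validity $r$ certifies that the loss is at most $-\log r$ on all of $K$. Conversely, every strict upper bound on the worst-case loss has such a finite certificate.

\begin{example}
Let $K=[0,1]^m$, and give the network the input $\hat z+\varepsilon(2z-1)$, where $\varepsilon$ is rational. For a specification $\varphi(\hat z,z)$, part (2) gives
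\[
-\log\pr{\E\hat z\,\forall^\infty z\,\varphi}_{\T_{\mathcal D}}
=\mathop{\mathbb E}_{\hat z\sim\mathcal D}\ \sup_{z\in K}\ L(\varphi(\hat z,z)).
\]
The right side is the expected worst-case loss over $\varepsilon$-cubes. This is the logical term minimised in adversarial property-driven training~\cite{FKCM}, with both of its quantifiers now inside the logic.
\end{example}

\section{Conclusions and future work}

Cancellation closes the gap between $p$QLL and the positive reals. Theorem~\ref{th:all} shows that no further sound rule can increase propositional provability in any theory.

Three questions remain. Catalysts need not be subformulae, so CQLL is not analytic, and we give no bound on the size of a proof of nearly optimal validity. Our first-order structures are measurable in each variable separately, and we have not axiomatised the smaller class of jointly measurable structures. Finally, Theorem~\ref{th:adequacy} covers the activations definable by the connectives. Others, such as $\tanh$, would need additional axioms.

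\appendix
\section{Proof of first-order completeness (Theorem~\ref{th:fo})}\label{app:fo}

\subsection{Soundness and setup}

In a model, the conclusion of a proof has value at least its validity under every assignment. This follows by induction on the proof. The rules EXP and MON use monotonicity and linearity of the integral. The three axioms use linearity, $\mu(M)=1$ and Jensen's inequality.

Form the group $G$ as before, from all first-order formulae, including open ones. Then $f_\T$ is a prestate. Theorem~\ref{th:concave}, Corollary~\ref{cor:roots} and Lemmas~\ref{lem:loc} and~\ref{lem:exact} use only (S1)--(S4), so they still apply. We write $f(A)$ for $f([A])$.

We claim that $f_\T(A)>0$ for every $A$, by induction on size. Literals are instances of the bounding sentences, and connectives are handled as before. From $\vdash A$ the rules give $\vdash\exists^\infty x\,A$, $\vdash\forall^\infty x\,A$ and $\vdash\E x\,A$. The Jensen axiom then gives $\vdash\exists^qx\,A$. Finally, MON applied to $\vdash A,\One$ gives $\vdash\forall^qx\,A,\exists^qx\,\One$, and normalisation removes the last formula.

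If $f_\T(1)=\infty$, the theorem follows as in the propositional case. So assume $f_\T$ is a state. Every state above it then takes values in $(0,\infty)$.

\subsection{Witnesses for the hard quantifiers}

For a finite set $Y$ of variables, call a state $f$ \textbf{generic outside $Y$} if
\[
f(C\otimes\forall^\infty x\,B)\ge f(C\otimes B[y/x])
\]
whenever $y\notin Y$ and $y$ is not free in $C$ or in $\forall^\infty x\,B$. By the $\forall$ rule, $f_\T$ is generic outside $\emptyset$. Localising at $[D]$ preserves genericity once the free variables of $D$ are added to $Y$. To see this, apply the inequality to $C\otimes D^{\otimes n}$.

Enumerate all formulae as $A_0,A_1,\dots$, with $[A_0]=[\Gamma]$. Start from $f_\T$, and at stage $i$ localise at $[A_i]$. If $A_i=\forall^\infty x\,B$, next choose $y$ outside the current set $Y$. The current value of $B[y/x]$ is at most that of $A_i$, by genericity. Localise also at $[B[y/x]]$.

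Let $w$ be the supremum of these states. As in Theorem~\ref{th:bounded}, $w$ is a homomorphism that respects all the connectives, with $w\ge f_\T$ and $w([\Gamma])=\pr\Gamma_\T$. In particular, $w(A)\le w(B)$ whenever $A\vdash B$ has provability at least $1$. This applies to $\forall^\infty x\,B\vdash B[t/x]$ for every term $t$. Together with the witnesses, it gives
\begin{equation}\label{eq:hard}
w(\forall^\infty x\,B)=\min_{t\in M}w(B[t/x]),\qquad
w(\exists^\infty x\,B)=\max_{t\in M}w(B[t/x]),
\end{equation}
where $M$ is the set of all terms, including variables.

\subsection{The mean}

Put $g_A(t)=\log w(A[t/x])$. This is a bounded function on $M$, by~\eqref{eq:hard}. By renaming, we may assume that any finitely many quantified formulae under discussion bind the same variable $x$.

Let $D=\forall^\infty x\,(A_1\parr\dots\parr A_n)$. The sequent $\vdash D^\perp,A_1,\dots,A_n$ has provability at least $1$, and EXP applies to it. With~\eqref{eq:hard}, this gives
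\[
\sum_i\lambda_i\log w(\E x\,A_i)\ \ge\ \inf_{t\in M}\sum_i\lambda_i\,g_{A_i}(t)
\]
when all $\lambda_i=1$. Repeating and negating the $A_i$ extends the inequality to integer coefficients. Scaling and continuity extend it to real ones.

Hence $g_A\mapsto\log w(\E x\,A)$ extends to a well-defined linear functional on the span of the $g_A$, lying between $\inf$ and $\sup$. By the Hahn--Banach theorem it extends to a linear functional $\mm$ on all bounded functions on $M$, with $\inf\le\mm\le\sup$. By construction,
\begin{equation}\label{eq:exp}
w(\E x\,A)=\exp\mm(g_A).
\end{equation}

\subsection{The soft quantifiers}

Fix a finite $q\in Q$. Put $h_A(t)=w(A[t/x])^q$ and $J(A)=w(\exists^qx\,A)^q$. We show that
\begin{equation}\label{eq:soft}
J(A)=\mm(h_A).
\end{equation}
We have four properties of $J$:
\begin{itemize}
\item[(a)] $J(A)\le\sup(h_A/h_B)\,J(B)$. Apply MON with context $(\forall^\infty x\,(A\multimap B))^\perp$ and use~\eqref{eq:hard}.
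\item[(b)] $J(A\lor^qB)=J(A)+J(B)$, by additivity.
\item[(c)] $J(A)\ge\exp\mm(\log h_A)$, by the Jensen axiom and~\eqref{eq:exp}.
\item[(d)] $J(\One)=1$, by normalisation and (c).
\end{itemize}
Let $\underline N$ be a $\lor^q$-disjunction of $N$ copies of $\One$, so that $h_{\underline N}=N$ and $J(\underline N)=N$. Since $h_A$ is bounded, (b) and (c) give
\[
N+J(A)\ge\exp\mm(\log(N+h_A))=N+\mm(h_A)+O(1/N).
\]
Hence $J(A)\ge\mm(h_A)$ for every $A$.

For the converse, put $A_1=A\otimes(\underline N\lor^qA)^\perp$ and $A_2=\underline N\otimes(\underline N\lor^qA)^\perp$. Then $h_{A_1}+h_{A_2}=1$. By (a), (b) and (d),
\[
J(A_1)+J(A_2)\le1=\mm(h_{A_1})+\mm(h_{A_2}).
\]
The lower bound just proved forces $J(A_1)=\mm(h_{A_1})$. Now $h_A=(N+h_A)h_{A_1}$, so (a) gives
\[
J(A)\le(N+\sup h_A)\,\mm(h_{A_1})\le\frac{N+\sup h_A}{N}\,\mm(h_A).
\]
Letting $N\to\infty$ proves~\eqref{eq:soft}.

Interpret the function symbols on $M$ by term formation, and each predicate $P$ by $\bar t\mapsto w(P(\bar t))$. Its values lie between $w(\forall^\infty\bar x\,P)$ and $w(\exists^\infty\bar x\,P)$. Use $\mm$ in place of the integral. By \eqref{eq:hard}, \eqref{eq:exp}, \eqref{eq:soft} and induction, the value of $A$ under an assignment $\sigma$ is $w(A\sigma)$. This interpretation satisfies $\T$ and gives $\Gamma$ the value $\pr\Gamma_\T$.

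\subsection{Countable additivity}

It remains to replace $\mm$ by a measure. Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$, and let $M^*=M^{\mathbb N}$. A uniformly bounded sequence of functions $g_n:M\to\R$ defines a function $g(a)=\lim_{\mathcal U}g_n(a_n)$ on $M^*$. These functions form a vector lattice $\mathcal L$ containing the constants. We have $\sup g=\lim_{\mathcal U}\sup g_n$. Therefore
\[
I(g)=\lim_{\mathcal U}\mm(g_n)
\]
is a well-defined positive linear functional on $\mathcal L$, with $I(1)=1$.

Suppose $g^1\ge g^2\ge\cdots$ in $\mathcal L$ tend to $0$ pointwise. We claim they do so uniformly. Otherwise, for some $\varepsilon>0$, we have $\sup g^k>\varepsilon$ for all $k$. For each $n$, let $k(n)\le n$ be the largest integer for which some $a_n\in M$ has $g^j_n(a_n)>\varepsilon$ for all $1\le j\le k(n)$, and choose such an $a_n$. For each $k$, the set of $n$ with $k(n)\ge k$ belongs to $\mathcal U$. So $g^j(a)\ge\varepsilon$ for all $j$, a contradiction.

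It follows that $I(g^k)\to0$. By the Daniell--Stone theorem, $I$ is integration against a probability measure $\mu$ on the $\sigma$-algebra generated by $\mathcal L$.

Interpret function symbols on $M^*$ coordinatewise, and predicates by ultralimits. On $M$, each formula takes values in a compact subset of $(0,\infty)$. By induction on $A$, every integrand belongs to $\mathcal L$, and
\[
\sem A_{M^*}(\bar a)=\lim_{\mathcal U}\sem A_M(\bar a_n).
\]
The hard quantifiers use the identity for $\sup g$, and the others use the definition of $I$. Thus $(M^*,\mu)$ is a model of $\T$ in which $\Gamma$ has the value $\pr\Gamma_\T$. With soundness, this proves the theorem. \qed

\end{document}
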